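\documentclass[12pt]{amsart}
\usepackage[margin=0.9in]{geometry}
\usepackage{amsmath,amssymb,hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathcal C}
\newcommand{\G}{\mathcal G}
\newcommand{\RR}{\mathcal R}
\newcommand{\HH}{\mathcal H}
\newcommand{\cH}{c_{\mathrm H}}
\newcommand{\FS}{\lambda_{\mathrm{FS}}}
\DeclareMathOperator{\sech}{sech}

\begin{document}

\title[Symmetry in the fractional CKN inequality]{Locating the symmetry threshold of the fractional Caffarelli-Kohn-Nirenberg inequality}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that, in every dimension, the minimizers of the fractional Caffarelli-Kohn-Nirenberg inequality of order $\gamma$ are radial on one side of an explicit curve. This curve crosses the whole range of weights in which Schwarz symmetrization is not available. For $n\ge3$ it locates the onset of symmetry breaking up to a factor $1+C\gamma/n$. For exponents close to the critical one we show, in every dimension, that symmetry breaks exactly when the radial solution becomes linearly unstable.
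\end{abstract}

\maketitle

\section{Introduction and statement of the results}

Throughout the paper $n\ge1$, $0<\gamma<\min\{1,\frac n2\}$ and $2^*=\frac{2n}{n-2\gamma}$. For
\[
-2\gamma<\alpha<\frac{n-2\gamma}2,\qquad \alpha<\beta<\alpha+\gamma,\qquad p=\frac{2n}{n-2\gamma+2(\beta-\alpha)}\in(2,2^*),
\]
we consider the fractional Caffarelli-Kohn-Nirenberg (CKN) inequality
\begin{equation}\label{ckn}
\Lambda\left(\int_{\R^n}\frac{|u|^p}{|x|^{\beta p}}\,dx\right)^{\frac2p}\le\int_{\R^n}\int_{\R^n}\frac{(u(x)-u(y))^2}{|x-y|^{n+2\gamma}|x|^\alpha|y|^\alpha}\,dy\,dx .
\end{equation}
Its best constant is attained \cite{GS,ADG}, and we call the extremal functions \emph{minimizers}. By the ground state representation of \cite{FLS}, the substitution $\tilde u=|x|^{-\alpha}u$ leads to the quotient
\begin{equation}\label{hardy}
\frac{\displaystyle\int_{\R^n}\tilde u(-\Delta)^\gamma\tilde u\,dx+\lambda\int_{\R^n}\frac{\tilde u^2}{|x|^{2\gamma}}\,dx}{\displaystyle\Big(\int_{\R^n}|\tilde u|^p|x|^{-(\beta-\alpha)p}\,dx\Big)^{2/p}},
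\qquad
\lambda=-2^{2\gamma}\frac{\Gamma(\frac{\alpha+2\gamma}2)\,\Gamma(\frac{n-\alpha}2)}{\Gamma(\frac\alpha2)\,\Gamma(\frac{n-2\gamma-\alpha}2)} .
\end{equation}
As $\alpha$ decreases through its range, $\lambda$ increases from $-\cH$ to $+\infty$ and vanishes at $\alpha=0$. Here
\[
\cH=2^{2\gamma}\,\Gamma^2\big(\tfrac{n+2\gamma}4\big)\big/\Gamma^2\big(\tfrac{n-2\gamma}4\big)
\]
is the Hardy constant. We shall use $(\lambda,p)$ as parameters.

The basic question about \eqref{ckn} is when its minimizers are radial (even, if $n=1$). For the classical inequality the answer is known. Catrina and Wang \cite{CW} discovered symmetry breaking, and Felli and Schneider \cite{FS} computed the curve where the radial solution becomes unstable. Dolbeault, Esteban and Loss \cite{DEL} then proved symmetry up to that curve. The $L^p$ version has recently been settled in \cite{FLZ}.

Much less is known in the fractional case, where the radial solution is not explicit and the flow of \cite{DEL} has no known analogue. For $\lambda\le0$, minimizers are radial by Schwarz symmetrization \cite{GS}. This is the range in which Gonz\'alez, Hyder and S\'aez \cite{GHS} obtain Onofri's inequality as a limit of \eqref{ckn} in dimension one. For $\lambda>0$ the Hardy term has the wrong sign for that argument; see also the counterexamples to weighted P\'olya-Szeg\H o inequalities in \cite{RS}. Symmetry is known to break for large $\lambda$ \cite{MN,ADG}, and for fixed $\lambda>0$ when $p$ is close to $2^*$ \cite{ADG}. Ao, DelaTorre and Gonz\'alez \cite{ADG} expect a curve of Felli-Schneider type to separate the two regimes. The only symmetry result for $\lambda>0$ that we know of in the literature is due to De Nitti, Glaudo and K\"onig \cite{DGK}. It requires $\lambda$ to be bounded and $p<2+\varepsilon$, with a non-explicit $\varepsilon$.

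Our main theorem gives an explicit symmetry range for all $n$, $\gamma$ and $p$.

\begin{theorem}\label{thm1}
Every minimizer of \eqref{ckn} is radial if
\begin{equation}\label{lambda0}
0<\lambda\le\lambda_0(p):=\cH\,\frac{2^*-p}{p-2}.
\end{equation}
\end{theorem}

In the original parameters, \eqref{lambda0} says that $\alpha<0$ and
\[
\beta\ge\alpha+\gamma\,\frac{(n-2\gamma)\lambda}{(n-2\gamma)\lambda+n\cH}.
\]
The boundary of this region joins the Sobolev point $(\alpha,\beta)=(0,0)$ to the corner $(-2\gamma,-\gamma)$.

The next result shows that $\lambda_0$ is nearly optimal. A \emph{radial ground state} is a non-negative function that minimizes \eqref{hardy} among radial functions. It is \emph{stable} if the second variation of \eqref{hardy} at it is non-negative in all directions, radial or not. If a minimizer is radial then, up to sign, it is a stable radial ground state. Put
\[
\delta:=2^{2\gamma}\,\Gamma^2\big(\tfrac{n+2+2\gamma}4\big)\big/\Gamma^2\big(\tfrac{n+2-2\gamma}4\big)-\cH .
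\]

\begin{theorem}\label{thm2}
There are absolute constants $C,\gamma_0>0$ with the following property. For $\lambda>0$, every radial ground state is unstable, and hence no minimizer is radial, in each of these cases:
\begin{enumerate}
\item $\displaystyle\lambda>\Big(1+\frac{n+2-2\gamma}{2n\gamma p}\,\frac{\delta}{\cH}\Big)\lambda_0(p)$, or $(p-2)(\cH+\lambda)\ge\delta$;
\item $\displaystyle\lambda>\Big(1+\frac{C\gamma}n\Big)\lambda_0(p)$, and either $n\ge3$, or $n=2$ and $\gamma\le\gamma_0$.
\end{enumerate}
\end{theorem}

Thus \eqref{lambda0} is asymptotically exact, uniformly in $p$, as $n\to\infty$ and, for $n\ge2$, as $\gamma\to0$. Near the critical exponent we close the remaining gap and obtain the curve expected in \cite{ADG}.

\begin{theorem}\label{thm3}
For all $n$ and $\gamma$ there exists $p_0<2^*$ such that, for each $p\in(p_0,2^*)$, there is a number $\FS(p)>0$ with the following properties. If $0<\lambda\le\FS(p)$, every minimizer is radial. If $\lambda>\FS(p)$, every radial ground state is unstable and no minimizer is radial. Moreover,
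\begin{equation}\label{slope}
\lim_{p\uparrow2^*}\frac{\FS(p)}{\lambda_0(p)}=\frac{\RR_0}{\cH},\qquad
\RR_0:=\frac{\Gamma(\frac n2+\gamma)\,\Gamma(\frac n2)\,\Gamma(\frac{n+1}2-\gamma)}{\Gamma^2(\frac n2-\gamma)\,\Gamma(\frac{n+1}2)} .
\end{equation}
\end{theorem}

\begin{remark}
For the half-Laplacian in $\R^3$ one has $\lambda_0(p)=\frac2\pi\frac{3-p}{p-2}$. Theorem \ref{thm2}(1) gives symmetry breaking for $\lambda>1.81\,\lambda_0(p)$ and all $p\in(2,3)$. The limit in \eqref{slope} is $\pi^2/8$.
\end{remark}

\begin{remark}
We do not prove that stability implies symmetry for every $p$. For $p\le p_0$, the window between Theorems \ref{thm1} and \ref{thm2} is left undecided here. If $n\le2$, the ratio between its endpoints is not bounded as $\gamma\uparrow n/2$. For comparison, when $\gamma=1$ and $n\ge3$ the threshold of \cite{FS,DEL} equals $\big(1+\frac4{(n-2)(p+2)}\big)\lambda_0(p)$.
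\end{remark}

Let us describe the proof of Theorem \ref{thm1}. On the cylinder $\R\times\mathbb S^{n-1}$, a non-radial minimizer can be rearranged so that it is monotone in each of two variables. Its angular derivative is then the ground state of a linear operator on the cylinder of dimension $n+2$, so it can be rearranged a second time. A correlation inequality for these two monotone functions contradicts an identity of Kazdan-Warner type \cite{KW}, unless $\lambda>\lambda_0$. No information on the radial solution is needed.

Some of the ingredients are familiar. The passage from $n$ to $n+2$ is Bochner's relation. Derivatives along translations are used in \cite{MN,DGK} to prove non-degeneracy for $\lambda\le0$, and cap symmetrization is combined with rotational Jacobi fields in \cite{FLZ}. The proof of Theorem \ref{thm2} borrows the test functions of Frank and Lieb \cite{FL}.

The paper is organized as follows. Section \ref{sec2} sets up the problem on the cylinder. In Section \ref{sec3} we study monotone solutions, and in Section \ref{sec4} we prove Theorem \ref{thm1}. Sections \ref{sec5} and \ref{sec6} contain the proofs of Theorems \ref{thm2} and \ref{thm3}.

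\section{Preliminaries}\label{sec2}

From now on $\lambda\ge0$, and we write
\[
\sigma_\pm=\frac n2\pm\gamma,\qquad q=p-1,\qquad b=\sigma_+-q\sigma_-=\sigma_-(2^*-p)>0 .
\]

\subsection{The formulation on the cylinder}
Let $\C=\R\times\mathbb S^{n-1}$ carry the measure $dt\,d\omega$, where $d\omega$ is the uniform probability measure. For $x=e^t\omega$ we set
\[
v=e^{\sigma_-t}\tilde u,\qquad Pv=e^{\sigma_+t}(-\Delta)^\gamma\tilde u,\qquad L=P+\lambda .
\]
We use two standard descriptions of $P$; see \cite{FLS,DG} and \cite[Section 2]{ADG}. The first is
\begin{equation}\label{form}
\langle v,Pv\rangle=\cH\|v\|_2^2+\frac12\iint K\,\big(v(t,\omega)-v(t',\omega')\big)^2,\qquad K=\frac{c_{n,\gamma}}{(\cosh(t-t')-\omega\cdot\omega')^{\sigma_+}},
\end{equation}
with $c_{n,\gamma}>0$. The second is that, on spherical harmonics of degree $\ell$, the operator $P$ is the Fourier multiplier in $t$ with symbol
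\begin{equation}\label{symbol}
\Theta_\ell(\xi)=2^{2\gamma}\frac{\Gamma(\frac{\sigma_++\ell+i\xi}2)\,\Gamma(\frac{\sigma_++\ell-i\xi}2)}{\Gamma(\frac{\sigma_-+\ell+i\xi}2)\,\Gamma(\frac{\sigma_-+\ell-i\xi}2)}\asymp(1+\xi^2+\ell^2)^\gamma .
\end{equation}
This comes from the Fourier transform of homogeneous functions, and also holds for $n=1$ with $\ell\in\{0,1\}$. Note that
\begin{equation}\label{values}
\Theta_0(0)=\cH,\qquad \Theta_1(0)=\cH+\delta,\qquad \Theta_1(i)=\frac{\sigma_+}{\sigma_-}\cH .
\end{equation}
Up to a constant factor, \eqref{hardy} equals $\langle v,Lv\rangle/\|v\|_p^2$ on $H^\gamma(\C)$. Since $K>0$, minimizers do not change sign. We normalize minimizers and radial ground states so that
\begin{equation}\label{EL}
Lv=v^q,\qquad 0\le v\in H^\gamma(\C),\qquad v\not\equiv0 .
\end{equation}

\subsection{The Green's function} Let $G=L^{-1}$.

\begin{lemma}\label{green}
The operator $G$ has a kernel $\G(t-t',\omega\cdot\omega')$, even in its first variable, with
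\begin{equation}\label{riesz}
0\le\G(T,\omega\cdot\omega')\le C_{n,\gamma}\,(\cosh T-\omega\cdot\omega')^{-\sigma_-}.
\end{equation}
The function $\G_0(T)=\int\G(T,\omega\cdot\omega')\,d\omega'$ has unbounded support, and
\begin{equation}\label{moment}
\int_\R e^{\kappa T}\G_0(T)\,dT=\frac1{\Theta_0(i\kappa)+\lambda}\qquad\text{for }|\kappa|<\sigma_- .
\end{equation}
\end{lemma}

\begin{proof}
By \eqref{form} and the Beurling-Deny criterion, $G$ preserves positivity. So does $P^{-1}-G=\lambda P^{-1}G$. The kernel of the Riesz potential $P^{-1}$ is the right hand side of \eqref{riesz}. Hence $G$ has a kernel satisfying \eqref{riesz}, and its form follows from the invariances of $L$.

The Fourier transform of $\G_0$ is $1/(\Theta_0+\lambda)$, which gives \eqref{moment} by analytic continuation. This transform is not entire, because $\Theta_0(i\kappa)$ goes from $0$ to $-\infty$ as $\kappa$ runs over $[\sigma_-,\sigma_+)$. Thus $\G_0$ is not compactly supported.
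\end{proof}

By \eqref{riesz} and Young's inequality, $G$ maps $L^r$ to $L^s$ when $0\le\frac1r-\frac1s<\frac{2\gamma}n$. The weak Young inequality gives the case $\frac1r-\frac1s=\frac{2\gamma}n$ with $1<r<s<\infty$. All these bounds are uniform in $\lambda$.

\begin{lemma}\label{decay}
Let $W_0(t)$ be bounded and tend to $0$ at infinity. Suppose that $\phi\in L^2(\C)$ has zero mean on almost every sphere and that $L\phi=W\phi+F$ with $|W|\le W_0$. Then
\[
\|\phi\cosh t\|_2\le C(n,\gamma,W_0)\,\big(\|\phi\|_2+\|F\cosh t\|_2\big).
\]
\end{lemma}

\begin{proof}
Let $\Pi$ be the projection onto the degrees $\ell\ge1$. By \eqref{symbol}, $G$ acts in degree $\ell$ by convolution with the function $\G_0$ of dimension $n+2\ell$. So \eqref{moment} shows that $G\Pi$ has norm at most $M=\sup_{\ell\ge1}1/\Theta_\ell(i)<\infty$ on $L^2(e^{2\kappa t}dt\,d\omega)$ for $\kappa=0,\pm1$. Choose $R$ with $MW_0\le\frac12$ for $|t|>R$. Then
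\[
\phi=\sum_{j\ge0}\big(G\Pi W1_{|t|>R}\big)^jG\Pi\big(W1_{|t|\le R}\,\phi+F\big),
\]
and the series converges in each of the three spaces.
\end{proof}

\subsection{Rearrangement}\label{rearr}
Write $z=\omega_1$. A function on $\C$ is \emph{axial} if it depends only on $(t,z)$. It is \emph{monotone} if it is axial, non-negative, even in $t$, non-increasing in $|t|$ and non-decreasing in $z$.

Given $f\in L^2(\C)$, we rearrange $|f|$ first on each sphere, about the pole $z=1$, and then on each line, about $t=0$. The second step preserves order, so the result $f^*$ is monotone. It has the same $L^r$ norms as $f$, and
\begin{equation}\label{PS}
\langle f^*,Pf^*\rangle\le\langle f,Pf\rangle,\qquad \int V(f^*)^2\ge\int Vf^2\quad\text{for bounded monotone }V.
\end{equation}
The second inequality is that of Hardy and Littlewood. For the first, replace $K$ by $\min\{K,j\}$ in \eqref{form} and expand the square. The cross term does not decrease in the first step, by the Baernstein-Taylor inequality \cite{BT} for fixed $t,t'$ (which is elementary if $n=1$). Nor does it decrease in the second, by Riesz's inequality for fixed $\omega,\omega'$. Now let $j\to\infty$.

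We record two further facts.
\begin{itemize}
\item If $f^*$ is radial, so is $|f|$. Indeed, after the first step the profiles in $t$ are ordered by $z$, and the second step preserves their $L^2$ norms. These profiles must therefore coincide.
\item Every radial ground state is a translate of a monotone one. This follows from the strict Riesz inequality \cite[Theorem 3.9]{LL}, applied to the part $K/(1+K)$ of the kernel.
\end{itemize}

\subsection{Operation rules}
Let $\C^+=\R\times\mathbb S^{n+1}$, and let $P^+,L^+,G^+,\G^+$ be the objects above in dimension $n+2$, with the same $\gamma$ and $\lambda$. The numbers $\sigma_\pm$ and the symbols $\Theta_\ell$ always refer to dimension $n$. By \eqref{symbol}, the symbol of $P^+$ in degree $\ell$ is $\Theta_{\ell+1}$.

For $n\ge2$ we regard functions of $(t,z)$ as defined on both cylinders. Let $y_\ell(z)$ be a zonal harmonic of degree $\ell\ge1$ on $\mathbb S^{n-1}$. Then $y_\ell'$ is a zonal harmonic of degree $\ell-1$ on $\mathbb S^{n+1}$. Also, $\omega_2y_\ell'=(\omega_2\partial_1-\omega_1\partial_2)y_\ell$ has degree $\ell$ on $\mathbb S^{n-1}$. Consequently, for axial functions,
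\begin{equation}\label{lift}
\partial_zPf=P^+\partial_zf,\qquad P(\omega_2f)=\omega_2P^+f,\qquad \int_{\mathbb S^{n-1}}zf\,d\omega=\frac1n\int_{\mathbb S^{n+1}}\partial_zf\,d\omega ,
\end{equation}
the last formula being an integration by parts. Moreover, $\|f\|_{L^2(\C^+)}$ is a constant multiple of $\|\omega_2f\|_{L^2(\C)}$, and $\|\partial_zf\|_{L^2(\C^+)}$ is a constant multiple of $\|\nabla_\omega f\|_{L^2(\C)}$. For $n=1$ we only transfer functions $f(t)$, for which $P(\omega f)=\omega P^+f$.

Define
\[
Z_\pm=\sinh t\,\partial_t+\cosh t\,(\sigma_\pm+z\partial_z).
\]

\begin{lemma}[Commutation formula]\label{comm}
Let $f\in H^{1+2\gamma}(\C)$ be axial, and radial if $n=1$. If $w\cosh t$ and $(L^+w)\cosh t$ belong to $L^2(\C^+)$, then
\begin{equation}\label{commf}
\int_{\C^+}(L^+w)\,Z_-f=\int_{\C^+}w\,\big(Z_+Lf-2\gamma\lambda f\cosh t\big).
\end{equation}
\end{lemma}

\begin{proof}
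The operators $\sech t\,Z_\pm$ are bounded from axial functions in $H^1(\C)$ to $L^2(\C^+)$, so both sides are continuous in $f$. We may thus assume that $f$ is a polynomial in $z$ with coefficients in $C_c^\infty(\R)$. For $n\ge2$ and any $\sigma$,
\[
\partial_{x_2}\big(e^{-\sigma t}f\big)=-e^{-\sigma t}\,\omega_2\,e^{-t}(\sigma-\partial_t+z\partial_z)f .
\]
Since $\partial_{x_2}$ commutes with $(-\Delta)^\gamma$, \eqref{lift} gives
\[
P^+\big[e^{-t}(\sigma_--\partial_t+z\partial_z)f\big]=e^{-t}(\sigma_+-\partial_t+z\partial_z)Pf .
\]
For $n=1$ the same follows by using $\partial_x$. Averaging this identity with its image under $t\mapsto-t$, we obtain $P^+Z_-f=Z_+Pf$. Hence $L^+Z_-f=Z_+Lf-2\gamma\lambda f\cosh t$. Since $Z_-f\in C_c^\infty(\C^+)$, pairing with $w$ gives \eqref{commf}.
\end{proof}

\section{Properties of monotone solutions}\label{sec3}

\begin{lemma}\label{reg}
Every solution of \eqref{EL} is continuous, tends to $0$ as $|t|\to\infty$, and belongs to $H^{1+2\gamma}(\C)$.
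\end{lemma}

\begin{proof}
We have $v=G(v^q)$ and $v\in L^2\cap L^{2^*}$. If $v\in L^r$ with $r\ge2^*$, then $v\in L^s$ for every $s\in[r,\infty]$ with $\frac1s>\frac qr-\frac{2\gamma}n$. Since $\frac{q-1}{2^*}<\frac{2\gamma}n$, finitely many steps give $v\in L^\infty$. For $\frac n{2\gamma}<r<\infty$, the operator $G$ maps $L^r$ into the continuous functions vanishing at infinity. This proves the first two claims.

If $v\in H^s\cap L^\infty$ with $s\le1$, then $v^q\in H^s$, and so $v\in H^{s+2\gamma}$ by \eqref{symbol}. Iteration gives the last claim.
\end{proof}

The next lemma provides the second rearrangement.

\begin{lemma}\label{ground}
Let $V$ be bounded and monotone on $\C^+$, and tend to $0$ at infinity. If $0\le w\in L^2(\C^+)$ is a nontrivial solution of $L^+w=Vw$, then $w$ is monotone.
\end{lemma}

\begin{proof}
The potential $V$ is a relatively compact perturbation of $L^+\ge\Theta_1(0)>0$. Hence the bottom $E\le0$ of the spectrum of $L^+-V$ is an eigenvalue. The kernel $K^+$ in \eqref{form} is positive, so real eigenfunctions for $E$ do not change sign.

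Two non-negative eigenfunctions $\phi_1,\phi_2$ cannot be orthogonal. Otherwise $\phi_1\phi_2=0$, and
\[
0=\langle\phi_1,(L^+-V)\phi_2\rangle=-\iint K^+\phi_1(t,\omega)\,\phi_2(t',\omega')<0 .
\]
It follows that $E=0$ and that this eigenvalue is simple. By \eqref{PS}, $w^*$ is also an eigenfunction for $E$, so $w^*=w$.
\end{proof}

Let $v$ be a non-radial monotone solution of \eqref{EL}. We associate with it three functions on $\C^+$. If $n\ge2$, we set
\[
h=v,\qquad w=\partial_zv,\qquad V=qv^{q-1}.
\]
If $n=1$, we write $v_\pm(t)=v(t,\pm1)$ and set
\[
h=\frac{v_++v_-}2,\qquad w=\frac{v_+-v_-}2,\qquad V=\frac q2\int_{-1}^1(h+sw)^{q-1}\,ds .
\]
Below, an integral over $\C$ containing the weight $z\cosh t$ is always taken over the sphere first.

\begin{proposition}\label{prop}
The functions $h,w,V$ are monotone, $L^+w=Vw$, and
\begin{equation}\label{key}
0<\frac bq\int_{\C^+}hVw\cosh t\le2\gamma\lambda\int_{\C^+}hw\cosh t<\infty .
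\end{equation}
In addition,
\begin{equation}\label{KW}
\frac bp\int_\C v^p\,z\cosh t=\gamma\lambda\int_\C v^2\,z\cosh t>0 .
\end{equation}
\end{proposition}

\begin{proof}
The functions $h$ and $V$ are monotone and vanish at infinity. For $n=1$ this holds because $h+sw$ is a convex combination of $v_\pm$. Also, $w\in L^2(\C^+)$ is non-negative and nontrivial. The equation $L^+w=Vw$ follows from \eqref{lift} if $n\ge2$, and is the odd part of \eqref{EL} if $n=1$. So $w$ is monotone by Lemma \ref{ground}.

Lemma \ref{decay}, applied to $\omega_2w$ (or to $\omega w$ if $n=1$), gives $w\cosh t\in L^2(\C^+)$. The integrals in \eqref{key} are therefore finite. They are positive, since $Vw=L^+w\not\equiv0$ and $h>0$ wherever $V>0$. We now apply Lemma \ref{comm} with $f=h$.

Suppose that $n\ge2$. The chain rule gives
\begin{equation}\label{chain}
Z_+(v^q)-qv^{q-1}Z_-v=b\,v^q\cosh t .
\end{equation}
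Thus \eqref{commf} becomes
\[
b\int_{\C^+}v^qw\cosh t=2\gamma\lambda\int_{\C^+}vw\cosh t .
\]
This is \eqref{key}, with equality in the middle. By the last formula in \eqref{lift}, it is also \eqref{KW}.

Suppose that $n=1$. Put $F=Lh=\frac12(v_+^q+v_-^q)$ and $H=\frac1{2p}(v_+^p-v_-^p)$. Since $Vw=\frac12(v_+^q-v_-^q)$, we have
\[
pH=hVw+wF,\qquad (H-wF)'=Vwh'-wF' .
\]
Both $H-wF$ and its derivative are integrable against $\cosh t$. After an integration by parts, \eqref{commf} reads
\[
\int_\R\big(\sigma_-hVw+(1-\sigma_+)wF-H\big)\cosh t=-2\gamma\lambda\int_\R hw\cosh t .
\]
In dimension one, $1-\sigma_+=\sigma_-$ and $1-p\sigma_-=b$. Hence $b\int H\cosh t=2\gamma\lambda\int hw\cosh t$, which is \eqref{KW}. Finally,
\[
H-\frac1q\,hVw=\frac{w^2}2\int_{-1}^1s\,(h+sw)^{q-1}\,ds\ge0,
\]
and \eqref{key} follows.
\end{proof}

\section{Proof of Theorem \ref{thm1}}\label{sec4}

We need the following correlation inequality.

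\begin{lemma}\label{corr}
Let $f$ and $h$ be monotone on $\C^+$. Assume that $h$ tends to $0$ at infinity and that $0<\int hf\cosh t<\infty$. Then
\[
\int_{\C^+}h\,(G^+f)\cosh t<\frac1{\Theta_1(i)+\lambda}\int_{\C^+}hf\cosh t .
\]
\end{lemma}

\begin{proof}
Fix $t$ and $t'$. Both functions are non-decreasing in $z$, so
\[
h(t,\omega)f(t',\omega')+h(t,\omega')f(t',\omega)\le h(t,\omega)f(t',\omega)+h(t,\omega')f(t',\omega').
\]
Multiplying by $\G^+(t-t',\omega\cdot\omega')\cosh t$ and integrating, we get
\begin{equation}\label{angular}
\int_{\C^+}h\,(G^+f)\cosh t\le\int_{\mathbb S^{n+1}}\iint\G_0^+(t-t')\,h(t,\omega)f(t',\omega)\cosh t\,dt\,dt'\,d\omega .
\end{equation}

In dimension $n+2$, formula \eqref{moment} holds for $|\kappa|<\sigma_-+1$. As $\G_0^+$ is even, it gives
\[
\G_0^+*\cosh=M\cosh,\qquad M:=\frac1{\Theta_1(i)+\lambda}>\int_\R\G_0^+ .
\]
For fixed $\omega$, the superlevel sets of $h$ and $f$ are intervals centered at $0$, and those of $h$ are bounded. By \eqref{angular} and the layer cake formula, it is enough to prove that
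\[
\int_A\int_B\G_0^+(t-t')\cosh t\,dt'\,dt<M\int_{A\cap B}\cosh t\,dt
\]
for non-degenerate centered intervals $A$ and $B$ with $A$ bounded.

If $A\subset B$, extend the integral in $t'$ to $\R$ and use $\int\G_0^+<M$. If $B\subset A$, extend the integral in $t$ to $\R$, which gives $M\int_B\cosh t'\,dt'$. This extension is a strict increase because $\G_0^+$ has unbounded support.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm1}]
Assume that some minimizer is not radial. By Section \ref{rearr}, its rearrangement is a non-radial monotone minimizer. We apply Proposition \ref{prop} to it, and then Lemma \ref{corr} with $f=Vw$, so that $G^+f=w$. This yields
\[
\frac bq<\frac{2\gamma\lambda}{\Theta_1(i)+\lambda},\qquad\text{that is,}\qquad b\,\Theta_1(i)<(2\gamma q-b)\lambda .
\]
Now $2\gamma q-b=(p-2)\sigma_+$, while $b\,\Theta_1(i)=(2^*-p)\sigma_+\cH$ by \eqref{values}. Therefore $\lambda>\lambda_0(p)$.
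\end{proof}

\section{Proof of Theorem \ref{thm2}}\label{sec5}

We begin with some estimates for the radial symbol. In this section $C$ denotes absolute constants.

\begin{lemma}\label{sym}
Let $\gamma'=\frac{n\gamma}{n+2-2\gamma}$. For real $\xi$,
\begin{equation}\label{s1}
\Theta_0(\xi)\ge\cH\Big(1+\frac{\xi^2}{\sigma_-^2}\Big)^\gamma,\qquad
2\gamma'\big(\Theta_0(\xi)-\cH\big)\le\xi\Theta_0'(\xi)\le2\Theta_0(\xi).
\end{equation}
If $\sigma_-\ge\frac12$, then also $\Theta_0(\xi)\le\cH(1+C\gamma\xi^2/\sigma_-^2)$. Finally,
\begin{equation}\label{s2}
\Theta_1(\xi)-\Theta_0(\xi)\le\delta,\qquad \log\Big(1+\frac\delta\cH\Big)\le\gamma\Big(\frac2{\sigma_-}+\frac1{\sigma_-^2}\Big).
\end{equation}
\end{lemma}

\begin{proof}
Let $I=\bigcup_{j\ge0}[\sigma_-+2j,\sigma_++2j]$. The product formula for the Gamma function gives
\begin{equation}\label{product}
\frac{\Theta_0(\xi)}\cH=\prod_{j\ge0}\frac{1+\xi^2/(\sigma_-+2j)^2}{1+\xi^2/(\sigma_++2j)^2}=\exp\int_I\frac{2\xi^2\,dx}{x(x^2+\xi^2)},
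\qquad
\frac{\xi\Theta_0'}{\Theta_0}=\int_I\frac{4\xi^2x\,dx}{(x^2+\xi^2)^2}.
\end{equation}
Replacing $I$ by $[\sigma_-,\infty)$ shows that $\Theta_0\le\cH(1+\xi^2/\sigma_-^2)$ and $\xi\Theta_0'\le2\Theta_0$.

The set $I$ meets each interval $[\sigma_-+2j,\sigma_-+2j+2]$ in an initial segment. This segment carries the fraction $\gamma$ of the measure $dx$, and at least the fraction $\gamma'$ of the measure $x\,dx$. With respect to these two measures, the two integrands in \eqref{product} are decreasing. This gives the first bound in \eqref{s1}, and also
\[
\frac{\xi\Theta_0'}{\Theta_0}\ge\frac{2\gamma'\xi^2}{\sigma_-^2+\xi^2}\ge2\gamma'\Big(1-\frac\cH{\Theta_0}\Big).
\]

By \eqref{form}, $\Theta_0(\xi)-\cH$ is the integral of $1-\cos\xi T$ against a positive kernel. It is therefore at most $\frac12\Theta_0''(0)\xi^2=\cH\xi^2\int_I2x^{-3}dx$. The last integral is at most $C\gamma/\sigma_-^2$ when $\sigma_-\ge\frac12$.

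Again by \eqref{form}, $\Theta_1-\Theta_0$ is the Fourier transform of the non-negative integrable function $\int K\,(1-\omega\cdot\omega')\,d\omega'$. So it is largest at $\xi=0$. Lastly, with $\psi=\Gamma'/\Gamma$, the number $\log(1+\delta/\cH)$ is the integral over $s\in[\sigma_-,\sigma_+]$ of
\[
\psi\big(\tfrac{s+1}2\big)-\psi\big(\tfrac s2\big)=\int_0^\infty e^{-sx}\big(1+\tanh\tfrac x2\big)\,dx\le\frac1s+\frac1{2s^2}.\qedhere
\]
\end{proof}

Let $Q$ be a stable radial ground state. Stability means that
\begin{equation}\label{stable}
\langle\phi,L\phi\rangle\ge q\int_\C Q^{q-1}\phi^2\qquad\text{whenever}\quad\int_\C Q^q\phi=0 .
\end{equation}
Denote by $[\,\cdot\,]$ the average with respect to $|\hat Q(\xi)|^2d\xi$, and let $\HH=[\Theta_0]>\cH$ be the Hardy quotient of $Q$. By \eqref{EL}, $\int Q^p=(\HH+\lambda)\int Q^2$.

\begin{lemma}\label{nec}
We have
\[
(p-2)\lambda\le(2^*-p)\HH,\qquad (p-2)(\HH+\lambda)\le\delta,\qquad \HH\le\cH+\frac\delta{2\gamma'p}.
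\]
\end{lemma}

\begin{proof}
The map $(t,\omega)\mapsto y=(\omega\sech t,\tanh t)\in\mathbb S^n$ is conformal. It turns $\langle v,Pv\rangle$ into a constant multiple of $\langle f,\mathcal Af\rangle_{\mathbb S^n}$. Here $f=v\cosh^{\sigma_-}t$, and $\mathcal A$ has the eigenvalue $a_k=\Gamma(k+\sigma_+)/\Gamma(k+\sigma_-)$ in degree $k$; see \cite{CFW}.

The operator $\sum_jy_j\mathcal Ay_j$ commutes with rotations. Multiplication by $y_j$ raises the degree by at most one, and $\sum_jy_j^2=1$. Hence its eigenvalue in degree $k$ is at most $a_{k+1}\le(2^*-1)a_k$. Translate $Q$ so that $\int Q^p\tanh t=0$. Following \cite{FL}, we take $\phi=y_jQ$ in \eqref{stable} and sum over $j$. The result is
\[
(2^*-1)\HH+\lambda\ge q(\HH+\lambda),
\]
which is the first inequality.

The choice $\phi=zQ$ gives $(p-2)(\HH+\lambda)\le[\Theta_1-\Theta_0]\le\delta$.

The quotient of $Q(\rho\,\cdot)$ is proportional to $\rho^{2/p-1}[\Theta_0(\rho\xi)+\lambda]$, and it is smallest at $\rho=1$. Thus
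\[
[\xi\Theta_0']=\frac{p-2}p(\HH+\lambda)\le\frac\delta p ,
\]
and the third inequality follows from \eqref{s1}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm2}]
Part (1) is immediate from Lemma \ref{nec}. For part (2) it suffices to show that a stable radial ground state satisfies
\begin{equation}\label{goal}
\HH\le\Big(1+\frac{C\gamma}n\Big)\cH .
\end{equation}
If $n\ge3$, then \eqref{s2} gives $\delta\le C\gamma\cH/n$, and so $\HH\le(1+C/n)\cH$. This proves \eqref{goal} for $\gamma\ge\gamma_0$, whatever the absolute constant $\gamma_0>0$.

Assume now that $n\ge2$ and $\gamma\le\gamma_0$, with $\gamma_0$ small. Set
\[
r=\frac p{p-2}>\frac n{2\gamma},\qquad \mu=\frac\cH{\cH+\lambda},\qquad A=\gamma r\mu,\qquad R=\frac{\sqrt A}{\sigma_-},\qquad \Psi=\frac{\Theta_0}\cH-1,\qquad x=\mu[\Psi].
\]
By Lemma \ref{nec}, $A\ge2\gamma\cH/\delta$. By \eqref{s2}, this is at least $(1-o(1))\frac{n^2}{2(n+1)}$ as $\gamma\to0$, uniformly in $n\ge2$. We may thus assume that $A\ge0.3\,n$.

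Fix $\theta=0.9$, so that $\theta A\ge0.54$. Concavity and \eqref{s1} give
\[
\int_\R(1+\theta\mu\Psi)^{-r}d\xi\le\int_\R(1+\Psi)^{-\theta\mu r}d\xi\le\int_\R\Big(1+\frac{\xi^2}{\sigma_-^2}\Big)^{-\theta A}d\xi\le\frac CR .
\]
By the Hausdorff-Young and H\"older inequalities, it follows that
\[
\|Q\|_p^2\le(C/R)^{1/r}(1+\theta x)\|Q\|_2^2 .
\]
Next we compare $Q$ with $g(t)=\sin(\pi t/R)1_{[0,R]}(t)$. We have $\|g\|_2^2\le R^{1/r}\|g\|_p^2$. By Lemma \ref{sym}, the average of $\mu\Psi$ with respect to $|\hat g|^2$ is at most $C\gamma\mu/(\sigma_-R)^2=C/r$. Since $Q$ minimizes among radial functions,
\[
(1+x)\|Q\|_2^2\le(1+C/r)R^{1/r}\|Q\|_p^2 .
\]
Together, these estimates give $1+x\le e^{C/r}(1+\theta x)$. As $1/r<\gamma_0$ is small, we conclude that $x\le C/r$. Therefore $[\Psi]\le C\gamma/A\le C\gamma/n$, which is \eqref{goal}.
\end{proof}

\section{Proof of Theorem \ref{thm3}}\label{sec6}

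In this section $n$ and $\gamma$ are fixed, constants may depend on them, and $q^*=2^*-1$. We also fix $\kappa<\sigma_-$ so close to $\sigma_-$ that
\begin{equation}\label{kappa}
q^*\kappa>\frac n2,\qquad \kappa+(q^*-2)\sigma_->0 .
\end{equation}

\subsection{The critical problem and compactness}
Let $S=\inf\langle v,Pv\rangle/\|v\|_{2^*}^2$ be the Sobolev constant. Up to multiples, translations and rotations, its extremals are the functions
\[
U_s=c_*\,\frac{(1-s^2)^{\sigma_-/2}}{(\cosh t-sz)^{\sigma_-}},\qquad |s|<1,\qquad c_*^{\,q^*-1}=\frac{\Gamma(\sigma_+)}{\Gamma(\sigma_-)},
\]
which solve $PU_s=U_s^{q^*}$ \cite{L}. By \cite{CFW}, the deficit $\langle v,Pv\rangle-S\|v\|_{2^*}^2$ controls the squared $H^\gamma$ distance from $v$ to the set of extremals.

Define
\[
\RR_p[v]=\frac{2\int_\C v^p\,z\cosh t}{p\int_\C v^2\,z\cosh t}.
\]
By \eqref{KW}, every non-radial monotone solution satisfies
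\begin{equation}\label{RKW}
\RR_p[v]=\frac{2\gamma\lambda}b .
\end{equation}

\begin{lemma}\label{bubble}
We have $\RR_{2^*}[U_s]>\RR_0$ for $0<s<1$. Moreover, $\RR_{2^*}[U_s]=\RR_0+cs^2+O(s^4)$ with $c>0$.
\end{lemma}

\begin{proof}
Let $m>0$. We expand in powers of $s$ and use
\[
\int z^{2j+2}d\omega=\frac{(3/2)_j}{n\,(\frac n2+1)_j},\qquad \int_\R\sech^{m+2j}t=\frac{(\frac m2)_j}{(\frac{m+1}2)_j}\int_\R\sech^mt .
\]
This gives
\[
\int_\C\frac{z\cosh t}{(\cosh t-sz)^m}=\frac{ms}n\;{}_2F_1\big(\tfrac m2,\tfrac m2+1;\tfrac n2+1;s^2\big)\int_\R\sech^mt .
\]
Taking $m=n$ and $m=2\sigma_-$ and applying Pfaff's transformation, we find
\[
\RR_{2^*}[U_s]=\RR_0\Big/{}_2F_1\Big(\sigma_-,\gamma;\tfrac n2+1;-\frac{s^2}{1-s^2}\Big).
\]
By Euler's integral, the denominator is the mean of $\big(1+\frac{s^2}{1-s^2}y\big)^{-\sigma_-}$ against a Beta density on $0<y<1$. Both claims follow.
\end{proof}

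\begin{lemma}\label{compact}
Let $p_k\uparrow2^*$ and $0\le\lambda_k\le C(2^*-p_k)$. Let $v_k$ be monotone minimizers, or monotone radial ground states, normalized by \eqref{EL}. Then, along a subsequence, $v_k\to U_s$ uniformly for some $s\in[0,1)$, and $v_k\le Ce^{-\kappa|t|}$.
\end{lemma}

\begin{proof}
By H\"older's inequality, $\|v\|_{p_k}\le\|v\|_2^{\theta_k}\|v\|_{2^*}^{1-\theta_k}$ with $\theta_k\asymp2^*-p_k$. Put $\rho_k=\|v_k\|_{2^*}/\|v_k\|_2$. Using $U_0$ as a competitor, we get
\[
\max\{S,\cH\rho_k^{-2}\}\,\rho_k^{2\theta_k}\le\frac{\langle v_k,Pv_k\rangle}{\|v_k\|_{2^*}^2}\,\rho_k^{2\theta_k}\le\frac{\langle v_k,Lv_k\rangle}{\|v_k\|_{p_k}^2}\le S+C\theta_k .
\]
Hence $\rho_k$ is bounded above and below, and $(v_k)$ is a minimizing sequence for $S$. By \eqref{EL}, its $H^\gamma$ norms are bounded above and below. So $v_k$ is $o(1)$-close in $H^\gamma$ to a multiple of a translated and rotated $U_{s_k}$, with $s_k\ge0$. Since $\|U_s\|_2\to0$ as $s\to1$, the $s_k$ stay away from $1$. The translations are bounded because $v_k$ is even. A subsequence therefore converges in $H^\gamma$ to a monotone extremal that solves the critical equation, that is, to some $U_s$.

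We improve the convergence by the Brezis-Kato argument. Fix $r\in(2^*,\infty)$, and write $q_k=p_k-1$. For large $M$, the function $v_k^{q_k-1}1_{v_k>M}$ is small in $L^{n/(2\gamma)}$, uniformly in $k$. The equation $v_k=G(v_k^{q_k})$ then gives
\[
\|v_k\|_r\le\tfrac12\|v_k\|_r+C\|v_k^{q_k}1_{v_k\le M}\|_r .
\]
Thus $(v_k)$ is bounded in every such $L^r$, and hence converges in all of them. One more use of the equation gives uniform convergence.

In particular, $v_k^{q_k-1}$ is uniformly small for large $|t|$. By \eqref{riesz}, $G$ is bounded for the norm $\sup e^{\kappa|t|}|f|$. A Neumann series as in Lemma \ref{decay} now gives $v_k\le Ce^{-\kappa|t|}$.
\end{proof}

\subsection{Solutions close to $U_0$}
Let $X$ be the space of continuous complex valued axial functions $F$, even in $t$, with $\|F\|_X=\sup e^{n|t|/2}|F|<\infty$. Put
\[
F_0=U_0^{q^*},\qquad Y=zF_0\sech t .
\]

\begin{proposition}\label{local}
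There is a neighborhood $\mathcal U$ of $F_0$ in $X$ with the following property. For all $\lambda\ge0$ and $p<2^*$ with $(\lambda,p)$ close to $(0,2^*)$, there is a number $\varrho(\lambda,p)$ such that:
\begin{enumerate}
\item $\varrho(\lambda,p)\to\RR_0$ as $(\lambda,p)\to(0,2^*)$, and $\varrho$ is Lipschitz in $\lambda$, uniformly in $p$;
\item if \eqref{EL} has a non-radial monotone solution with $v^q\in\mathcal U$, then $2\gamma\lambda>b\,\varrho(\lambda,p)$;
\item if $2\gamma\lambda>b\,\varrho(\lambda,p)$, then every radial solution with $v^q\in\mathcal U$ violates \eqref{stable}.
\end{enumerate}
\end{proposition}

\begin{proof}
\emph{Step 1: the nonlinearity is holomorphic.} The zeros and poles in \eqref{product} interlace, so $\Theta_0$ is a complete Bernstein function of $\xi^2$. Hence $1/(\Theta_0+\lambda)$ is a meromorphic Stieltjes function of $\xi^2$ that vanishes at infinity \cite[Chapters 6 and 7]{SSV}. This means that
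\[
\G_0(T)=\sum_{j\ge0}c_je^{-\nu_j|T|},\qquad c_j>0,\qquad \nu_0<\nu_1<\cdots .
\]
Here $\nu_0\ge\sigma_-$ and $c_0$ depend continuously on $\lambda$, and $\nu_0=\sigma_-$ at $\lambda=0$. So, uniformly for small $\lambda$,
\begin{equation}\label{two}
GF_0\ge c\,e^{-\nu_0|t|},\qquad |GF|\le C\|F\|_X\,e^{-\nu_0|t|}\quad\text{for }F\in X .
\end{equation}
Therefore $|GF/GF_0-1|\le\frac12$ on a fixed ball of $X$ centered at $F_0$. On this ball $N(F)=(GF)^q$ is a bounded holomorphic map into $X$. It is Lipschitz in $(\lambda,p)$, because
\[
\partial_\lambda N=-q(GF)^{q-1}G^2F\qquad\text{and}\qquad\partial_pN=N\log GF
\]
are both $O(e^{-q\kappa|t|})$.

\emph{Step 2: reduction.} At $F=F_0$ and $(\lambda,p)=(0,2^*)$, the derivative $DN=q^*U_0^{q^*-1}P^{-1}$ is compact on $X$, by the Arzel\`a-Ascoli theorem. On the sphere, in the notation of Lemma \ref{nec}, it has the eigenvalue $a_1/a_k$ in degree $k$. Hence the kernel of $1-DN$ in $X$ is spanned by $Y$. Its range is the kernel of the functional
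\[
J(F)=\int_\C F\,P^{-1}Y\Big/\int_\C Y\,P^{-1}Y .
\]
By the implicit function theorem, for small complex $\tau$ the system
\[
F=N(F)+BY,\qquad J(F)=\tau
\]
has a unique solution $(F,B)=(F(\tau),B(\tau))$ close to $(F_0,0)$. It is holomorphic in $\tau$, real for real $\tau$, and Lipschitz in $(\lambda,p)$. The function $v_\tau=GF(\tau)$ satisfies
\begin{equation}\label{LS}
Lv_\tau=v_\tau^q+B(\tau)Y .
\end{equation}

By uniqueness, $v_{-\tau}(t,z)=v_\tau(t,-z)$ and $B$ is odd. The equation $F=N(F)$ can be solved in the radial subspace, where $1-DN$ is invertible. So $Q:=v_0$ is a radial solution of \eqref{EL}. Every solution $v$ of \eqref{EL} with $v^q$ close to $F_0$ in $X$ equals $v_\tau$ for the small real number $\tau=J(v^q)$. In the same way, at $(\lambda,p)=(0,2^*)$ we have $v_\tau=U_s$ with $\tau=\sigma_+s+O(s^3)$.

\emph{Step 3: proof of (2).} The function $\phi=v_\tau-v_{-\tau}$ is odd in $z$ and solves $L\phi=W\phi+2BY$, with $|W|\le Ce^{-c|t|}$. By Lemma \ref{decay}, $\|\phi\cosh t\|_2\le C$. Also, $|v_\tau^m-v_{-\tau}^m|\le Ce^{-\kappa|t|}|\phi|$ for $m\in\{2,p\}$. The two integrals in $\RR_p[v_\tau]$ thus converge uniformly. They are odd and holomorphic in $\tau$, and continuous in $(\lambda,p)$. At $(0,2^*)$ both have a simple zero at $\tau=0$.

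It follows that $\RR_p[v_\tau]$ extends to an even holomorphic function on a fixed disc, depending continuously on $(\lambda,p)$. We define $\varrho(\lambda,p)$ as its value at $\tau=0$. By Lemma \ref{bubble} and Cauchy's estimates, $\varrho\to\RR_0$ and
\[
\RR_p[v_\tau]\ge\varrho(\lambda,p)+c\tau^2
\]
for small real $\tau$, uniformly in $(\lambda,p)$. Together with \eqref{RKW}, this proves (2).

\emph{Step 4: proof of (3).} Differentiate the system of Step 2 at $\tau=0$. The resulting linear system has a unique solution, and it is preserved by the projection onto degree one. Hence $\partial_\tau v_\tau|_{\tau=0}=zw(t)$, where
\begin{equation}\label{lin}
L^+w=qQ^{q-1}w+B'(0)F_0\sech t,\qquad \varrho=\frac{\int Q^qw\cosh t}{\int Qw\cosh t}.
\end{equation}
Lemma \ref{decay} gives $\|w\cosh t\|_2\le C$. By Lemma \ref{comm} and \eqref{chain},
\[
B'(0)\int_\R F_0\sech t\;Z_-Q=(b\varrho-2\gamma\lambda)\int_\R Qw\cosh t .
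\]
At $(0,2^*)$, both $Z_-Q$ and $w$ are positive multiples of $U_0\sech t$. The two integrals are continuous in the parameters (integrate by parts in the first), so they remain positive. Thus $2\gamma\lambda>b\varrho$ implies $B'(0)<0$. In that case
\[
\langle zw,(L-qQ^{q-1})zw\rangle=\frac{B'(0)}n\int_\R wF_0\sech t<0,
\]
and \eqref{stable} fails.

\emph{Step 5: the Lipschitz bound.} Fix $p$, and let $\Delta$ denote the difference between two values of $\lambda$. Step 2 gives
\[
|\Delta Q|\le C|\Delta\lambda|e^{-\kappa|t|},\qquad \|\Delta w\|_2+|\Delta B'(0)|\le C|\Delta\lambda| .
\]
Since $Q\asymp e^{-\nu_0|t|}$ by \eqref{two}, condition \eqref{kappa} yields $|\Delta(Q^{q-1})|\le C|\Delta\lambda|$. We subtract the two equations \eqref{lin} and apply Lemma \ref{decay} to $z\Delta w$. This gives $\|\Delta w\cosh t\|_2\le C|\Delta\lambda|$. The formula for $\varrho$ in \eqref{lin} now completes the proof of (1).
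\end{proof}

\subsection{Conclusion}
Fix a small $\lambda_1>0$. Recall that $b\to0$ as $p\uparrow2^*$. By Proposition \ref{local}(1), for $p$ close to $2^*$ the function
\[
\lambda\mapsto2\gamma\lambda-b\,\varrho(\lambda,p)
\]
is strictly increasing on $[0,\lambda_1]$ and changes sign there. We define $\FS(p)$ as its zero. Then $\FS=\frac b{2\gamma}(\RR_0+o(1))$. Since $\frac b{2\gamma}=\frac{2^*-p}{2^*-2}$, this gives \eqref{slope}.

Suppose that stable radial ground states $v_k$ exist for some $p_k\uparrow2^*$ and $\lambda_k>\FS(p_k)$. After a translation they are monotone. By Theorem \ref{thm2}(1), $\lambda_k\le C(2^*-p_k)$. Lemma \ref{compact} and \eqref{kappa} then show that $v_k^{q_k}\to F_0$ in $X$ along a subsequence. This contradicts Proposition \ref{local}(3).

Suppose instead that non-radial minimizers $v_k$ exist for some $p_k\uparrow2^*$ and $0<\lambda_k\le\FS(p_k)$. We may take them monotone, and Lemma \ref{compact} gives $v_k\to U_s$ along a subsequence. By \eqref{RKW},
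\begin{equation}\label{last}
\RR_{p_k}[v_k]=\frac{2\gamma\lambda_k}{b_k}\le\varrho(\lambda_k,p_k)\to\RR_0 .
\end{equation}
If $s=0$, then $v_k^{q_k}\to F_0$ in $X$, and \eqref{last} contradicts Proposition \ref{local}(2). If $s>0$, we apply Lemma \ref{decay} to $v_k(t,z)-v_k(t,-z)$, as in Step 3, to pass to the limit in both integrals. This gives $\RR_{2^*}[U_s]\le\RR_0$, which contradicts Lemma \ref{bubble}. Theorem \ref{thm3} is proved. \qed

\end{document}
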